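# Einstein gravity as a 3D conformal theory without constant mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shape dynamics exchanges the refoliation symmetry of general relativity for a spatial conformal symmetry. The exchange uses slices of constant mean curvature, and some vacuum spacetimes have no such slice. We remove this restriction. We construct a sequence of dual theories, of which shape dynamics is the first. The $m$-th has $m$ global constraints and is invariant under 3-diffeomorphisms and under the conformal transformations that preserve $m$ weighted volumes. Every globally hyperbolic, spatially compact vacuum spacetime, with any cosmological constant, has a global foliation made of overlapping trajectories of these theories. If the spacetime has no Killing field, then near a slice through any given point it is also described by a theory with the full gauge symmetry of shape dynamics and a single Hamiltonian. De Sitter space shows that the hypothesis on Killing fields cannot be dropped.

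## 1 Introduction

Conformal geometry entered the initial value problem of gravity together with a condition on the slicing. Lichnerowicz [2] used maximal slices, and York [3] extended the method to slices of constant mean curvature (CMC). The same condition underlies the Hamiltonian reduction of Fischer and Moncrief [4] and the relational derivation of York's method in [5]. Gomes, Gryb and Koslowski [1] turned these ideas into a duality. General relativity in CMC gauge is also a gauge fixing of *shape dynamics*, a theory with one global Hamiltonian that is invariant under 3-diffeomorphisms and volume preserving conformal transformations.

In this paper we show that the CMC condition is not needed for such a duality. Throughout, a *spacetime* is a smooth globally hyperbolic solution of $\mathrm{Ric}=\Lambda\,{}^4g$, with $\Lambda$ arbitrary, whose Cauchy surface $\Sigma$ is a closed, connected, oriented 3-manifold. A *slice* is a smooth spacelike Cauchy surface. We prove that in every spacetime all but finitely many refoliation constraints can be traded for conformal ones (Proposition 2). When there is no Killing field, all but one can be traded (Proposition 3).

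The restriction we remove is a real one. Chruściel, Isenberg and Pollack [6], and later Ling and Ohanyan [7], constructed vacuum spacetimes with no CMC slice. Dilts and Holst [8] discuss whether having one is even generic. The recent proof of Bartnik's splitting conjecture [9] supplies CMC slices, but under the assumption of timelike geodesic completeness.

The later development of shape dynamics has kept this restriction. Gomes and Koslowski recast the duality in terms of linking theories [10] and coupled it to matter, finding a bound on $\Lambda$ [11]. The work closest to ours is by Gomes [12], who argued that beyond this bound one obtains, locally in phase space, a dual with finitely many Hamiltonians. His construction still starts from CMC data. He also classified tradeable local constraints of low order, and found only one alternative, in which the mean curvature is conformally harmonic [13]. Our gauge conditions are nonlocal and lie outside that classification. Without assuming CMC, Hájíček and Kijowski [14] obtained local canonical decompositions near spacetimes without symmetry. These come from the Darboux–Weinstein theorem and do not give a gauge symmetry that rescales the physical metric.

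Our method is to let the mean curvature contain finitely many harmonics instead of one, and to define the harmonics from the conformal class alone. Several ingredients are borrowed. The trading mechanism is that of [1, 10], with the implicit function theorem used as in [12]. The Cotton–York tensor appears as a source in a Lichnerowicz equation in [15], there in order to modify the dynamics. Translating the momentum by the gradient of a functional is familiar from holographic counterterms; see [16] for holographic renormalization in shape dynamics. Embedding a manifold by its eigenfunctions goes back to [17].

### 1.1 Outline

Section 2 shows the obstruction and its two remedies in a particle model. Nothing later depends on it. Section 3 gives the trading procedure in the form we need. Section 4 constructs the dual theories and determines which spacetimes they reach. The supporting geometric lemmas are proved in the appendix.

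## 2 Missing Solutions in a Toy Particle Model

Take the model of [1] in one dimension, with zero energies and $q_I>0$. Its constraints are $\frac12(\pi_I^2-q_I^2)\approx0$, for $I=1,\dots,n$. In the canonical variables $v_I=\ln q_I$ and $T_I=q_I\pi_I$, the solutions obey
$$T_I=\epsilon_Ie^{2v_I},\qquad \dot v_I=\epsilon_IN_I,\qquad \epsilon_I=\pm1 .$$
The analogue of the CMC condition says that all $T_I$ are equal. If both signs $\epsilon_I$ occur, no choice of the lapses $N_I$ achieves this. The spacetimes of [6] are similar in spirit, since they join a data set to its time reverse.

### 2.1 Keep More Global Constraints

Require only that $T_I$ take one value $T_+$ on the expanding particles and one value $T_-$ on the contracting ones. These constraints generate the rescalings that preserve the means $v_\pm$ of $v_I$ over the two groups. Using the rescalings to solve $n-2$ of the original constraints leaves two invariant ones, $T_\pm\mp e^{2v_\pm}\approx0$.

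### 2.2 Add a Counterterm

Alternatively, put $F=a\sum_I\epsilon_Iv_I$ with $a>0$. Require the momenta $T_I-\partial F/\partial v_I$ to have a common value $\bar T$. These constraints generate all rescalings that preserve $\prod_I q_I$. The original constraints become $q_I^2=a+\epsilon_I\bar T$, and one invariant constraint remains:
$$\prod_Iq_I^2-\prod_I(a+\epsilon_I\bar T)\approx0,\qquad |\bar T|<a .$$
With $\bar T$ as time, the lapses $N_I=1/(2q_I^2)$ are positive.

## 3 General Trading Procedure

Consider a theory with first class constraints $S(N)=\int NS$ and $H(\xi)$.

1. Find canonical coordinates $(X;y,\eta)$, with $\eta$ conjugate to $y$, such that the flow of $H(\xi)$ preserves $\eta=0$.

2. Choose $m$ densities $e_A$, which may depend on the phase space point. Near a solution of the constraints with $\eta=0$, solve
$$S(X,y,0)=h^Ae_A \tag{1}$$
for $y=y_0(X)$ and $m$ numbers $h^A(X)$. Repeated indices are summed.

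3. Define the dual theory by
$$H_{\rm dual}=n_Ah^A(X)+\eta(\rho)+H(\xi), \tag{2}$$
with Lagrange multipliers $n_A$, $\rho$ and $\xi$.

Call a lapse *gauge preserving* if $\partial_yS(N)=0$, that is, if it propagates $\eta=0$. The procedure needs three hypotheses.

- **(a)** The solution of (1) exists, is locally unique, and is smooth in $X$.
- **(b)** Where $h=0$, the linearization $\mathcal L(w,c)=\partial_yS\,w-c^Ae_A$ is injective.
- **(c)** Where $h=0$, each $n\in\mathbb R^m$ determines a unique gauge preserving lapse with $\int Ne_A=n_A$, and this lapse is smooth in $X$ and $n$.

### 3.1 Geometry of the Exchange

Since $H(\xi)$ preserves $\eta=0$, we have $\partial_yH(\xi)=0$ on that surface. There, $H(\xi)$ is a function of $X$ alone. Differentiating (1) at a point with $h=0$ gives
$$\partial_XS\,\delta X+\mathcal L\big(dy_0\,\delta X,\;dh\,\delta X\big)=0. \tag{3}$$
Pairing (3) with the lapse of (c), we find $\partial_XS(N)=n_A\,dh^A$.

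Now take a point with $S=H=\eta=0$, and let $(\delta X,\delta y,\delta\eta)$ be the Hamiltonian vector field of $S(N)+H(\xi)$ for this lapse. Then $\delta\eta=0$, and $\delta X$ is the Hamiltonian vector field of $n_Ah^A+H(\xi)$. The original constraints are first class, so
$$\partial_XH\,\delta X=0,\qquad \partial_XS\,\delta X+\partial_yS\,\delta y=0 .$$
Subtracting the second equation from (3) and using (b), we obtain
$$dh\,\delta X=0,\qquad \delta y=dy_0\,\delta X .$$
Hence the dual flow preserves $h=H=0$, and its lift by $y_0$ is a flow of the original theory. Conversely, a trajectory of the original theory with $\eta=0$ has a gauge preserving lapse. By (a) it has $y=y_0(X)$ and $h=0$, so it is such a lift. The multiplier $\rho$ moves $y$ freely and changes nothing else. We have shown:

**Lemma 1.** *Under (a)–(c), the constraints in (2) are first class. The dual trajectories in the gauge $y=y_0(X)$ are exactly the nearby trajectories of the original theory in the gauge $\eta=0$.*

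## 4 Conformal Duals for Arbitrary Spacetimes

Let $(g,\pi)$ be smooth ADM data on $\Sigma$. Write $K=\frac12\mathcal L_ng$ for the extrinsic curvature and $\sigma$ for its trace free part. We use the variables
$$\mu=\sqrt{\det g},\quad \gamma=\mu^{-2/3}g,\quad T=\frac{2\,\mathrm{tr}\,\pi}{3\mu}=-\tfrac43\mathrm{tr}K,\quad Z=\mu^{2/3}\big(\pi-\tfrac13(\mathrm{tr}\,\pi)\,g^{-1}\big).$$
Thus $\gamma$ is the conformal class and $T$ is the local York time. The symplectic potential is $\Theta=\int(Z\cdot\delta\gamma+T\,\delta\mu)$, and the constraints are
$$S=\mu\left(\frac{|Z|_\gamma^2}{\mu^2}-\frac38T^2-R[g]+2\Lambda\right),\qquad H(\xi)=\int\pi\cdot\mathcal L_\xi g .$$
Moving a slice with lapse $N$ and zero shift gives
$$\delta_Ng=2NK,\qquad \delta_NT=-\tfrac43\big(\Delta_g-|K|^2+\Lambda\big)N. \tag{4}$$

We need one regularity notion. Call a map $\gamma\mapsto\vartheta(\gamma)\in C^\infty(\Sigma)$ *mild* if it has two properties:

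- Locally it extends to an $H^6$ neighbourhood of metrics, where it is smooth from $H^s$ to $H^s$ for each integer $s\ge6$.
- At smooth $\gamma$, its derivative $\vartheta'$ is a pseudodifferential operator of order zero. As operators on any given Sobolev space, $\vartheta'$ and its transpose $\vartheta'^\dagger$ depend smoothly on $\gamma$ in a sufficiently high Sobolev norm.

Real valued maps are included as constant functions on $\Sigma$. A *counterterm* $F$ is a polynomial in finitely many functionals
$$\Phi[g]=\int\vartheta(\gamma)\,\mu+I(\gamma), \tag{5}$$
where $\vartheta$ is mild and diffeomorphism covariant, and $I$ is mild, real valued and diffeomorphism invariant. They need only be defined on an invariant open set of conformal classes.

The transformation $\bar\pi=\pi-\delta F/\delta g$ is canonical, and it changes neither $g$ nor $H(\xi)$. We write $\bar T=T-\delta F/\delta\mu$ and $\bar Z=Z-\delta F/\delta\gamma$. The reader may set $F=0$ until Section 4.3.

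### 4.1 Dualization

#### 4.1.1 Choose the Symmetry

We first need harmonics that depend only on $\gamma$. Let $C$ be the Cotton–York tensor, and suppose $C\not\equiv0$, so that $\gamma$ is not conformally flat. Consider
$$-8\Delta_g\psi+R\psi+\psi^5=|C|_g^2\,\psi^{-7}. \tag{6}$$
This is the Lichnerowicz equation with nonzero constant mean curvature and a transverse traceless source that is not identically zero. On a closed manifold, such an equation has exactly one positive solution [18]. Since $|C|^2_{\psi^4g}=\psi^{-12}|C|^2_g$, the metric $\tilde g=\psi^4g$ is the unique metric in the class $\gamma$ with
$$R[\tilde g]+1=|C|^2_{\tilde g}.$$
It therefore depends only on $\gamma$, and it does so covariantly.

Let $\tilde\mu$ be the volume density of $\tilde g$, and let $0=\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $-\tilde\Delta$. Call $m$ a *gap index* if $\lambda_m<\lambda_{m+1}$. Each $\gamma$ has infinitely many, and a gap index remains one for nearby $\gamma$. For such $m$, let $E_m(\gamma)$ be the span of the first $m$ eigenfunctions, and let $P_m(\gamma)$ be the orthogonal projector onto it in $L^2(\tilde\mu)$. For fixed smooth $f$, the map $\gamma\mapsto P_m(\gamma)f$ is mild (Appendix A.1).

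We replace the CMC condition by the *level $m$ condition*
$$\bar T\in E_m(\gamma). \tag{7}$$
It is diffeomorphism invariant. The space $E_1$ consists of the constants, so for $m=1$ no $\tilde g$ is needed, and any reference density can serve as $\tilde\mu$ below.

#### 4.1.2 Introduce Adapted Coordinates

Fix a class $\gamma_0$, and denote its eigenspace, projector and density by $E_0$, $P_0$ and $\tilde\mu_0$. Choose an orthonormal basis $\theta_A^0$ of $E_0$ and set $\theta_A(\gamma)=P_m(\gamma)\theta_A^0$. For $\gamma$ near $\gamma_0$ we have $C^\infty(\Sigma)=E_m(\gamma)\oplus E_0^\perp$. Define
$$\begin{aligned}
V_A&=\int\theta_A\,\mu, & y&=(1-P_0)(\mu/\tilde\mu_0),\\
\bar T&=T^A\theta_A+\eta,\quad \eta\in E_0^\perp,\qquad & z&=\bar Z-T^A\theta_A'^\dagger\mu .
\end{aligned} \tag{8}$$
This change of variables is invertible, because the matrix $\int\theta_A\theta_B^0\tilde\mu_0$ is close to the identity. Using $\int\theta_A\delta\mu=\delta V_A-\int\mu\,\delta\theta_A$, we get
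$$\Theta=\delta F+\int z\cdot\delta\gamma+T^A\delta V_A+\int\eta\,\delta y\,\tilde\mu_0 .$$
So $X=(\gamma,z,V_A,T^A)$ and $(y,\eta)$ are canonical coordinates, and (7) reads $\eta=0$.

The constraint $\eta$ translates $y$ at fixed $X$. In the original variables, its finite transformations are
$$g\to e^{4\phi}g,\qquad \bar T\to\bar T,\qquad \bar Z\to\bar Z+T^A\theta_A'^\dagger\big((e^{6\phi}-1)\mu\big), \tag{9}$$
where $\phi$ is restricted only by
$$\int(e^{6\phi}-1)\,f\,\mu=0\qquad\text{for all }f\in E_m(\gamma). \tag{10}$$
These are the conformal transformations of the physical metric that preserve the $m$ weighted volumes $V_A$. They do not depend on the basis. Indeed, a $\gamma$-dependent change of basis alters $T^A\delta\theta_A$ by an element of $E_m(\gamma)$, which drops out by (10). For $m=1$ we have $\theta_1'=0$, and (9) is the volume preserving transformation of [1] acting on $(g,\bar\pi)$.

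#### 4.1.3 Solve the Second Class Constraints

Take $e_A=\theta_A\mu$. Equation (1) becomes
$$\frac{|Z|^2_\gamma}{\mu^2}-\frac38T^2-R[g]+2\Lambda=h^A\theta_A(\gamma), \tag{11}$$
with $\mu$, $T$ and $Z$ expressed through $X$ and $y$ at $\eta=0$.

At fixed smooth $X$, the density $\mu$ is affine in $y$. The fields $T$ and $Z$ are finite combinations of fixed smooth fields and of operators of order zero applied to $\mu$. The coefficients are smooth functions of finitely many integrals of $\mu$. Only $R[g]$ differentiates $y$. Since $\delta R=-8\Delta_g\delta\phi-4R\,\delta\phi$ with $\delta\phi=\delta\mu/6\mu$, we have
$$\partial_y(S/\mu)\,w=-Lw,\qquad L=-\frac{4\tilde\mu_0}{3\mu}\Delta_g+(\text{order}\le1). \tag{12}$$

The operator $L$ is elliptic of index zero. To form $\mathcal L$ we restrict $w$ to $E_0^\perp$, which has codimension $m$, and add $m$ unknowns. Hence
$$\mathcal L:(E_0^\perp\cap H^s)\times\mathbb R^m\to H^{s-2}$$
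is Fredholm of index zero, with smooth kernel and cokernel. Its cokernel consists of the gauge preserving lapses with $\int N\theta_A\mu=0$ for all $A$.

Call a solution of the constraints and of (7) *regular* if $\mathcal L$ is invertible. It suffices to show that either the kernel or the cokernel is trivial. Regularity is an open condition.

At regular data, apply the implicit function theorem with $y\in H^s$ and with $X$ in a higher Sobolev space. It gives a locally unique solution of (11). If $X$ is smooth and $y\in H^s$, then (11) gives $R[g]\in H^s$, and so $y\in H^{s+2}$. Thus $y$ is smooth. The linearization is invertible at every Sobolev level, so the same theorem makes $y_0(X)$ smooth into every $H^s$. This proves (a) and (b).

The equations in (c) are the transposed elliptic system. It too is invertible at every Sobolev level and depends smoothly on $X$. This proves (c).

#### 4.1.4 Read Off the Dictionary

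It remains to locate the dual trajectories in spacetime. Describe slices near a regular one as graphs of functions $u$. By mildness, $u\mapsto\eta$ is a smooth map from $H^{s+1}$ to $E_0^\perp\cap H^{s-1}$.

By (4), its derivative is an elliptic operator followed by $1-P_0$, and so has index $m$. Its kernel is the space of gauge preserving lapses, which has dimension $m$ by (c). The derivative is therefore onto. The slices satisfying (7) form an $m$-dimensional manifold, which persists under small changes of the spacetime metric. These slices are smooth: if $u\in H^{s+1}$, then (7) puts the mean curvature in $H^s$, whence $u\in H^{s+2}$.

Together with Lemma 1, this gives the following.

**Proposition 1.** *Let a slice carry regular data for $(m,F)$. Near the gauge orbit of these data, (2) and (11) define a first class system with $m$ global constraints. Its local constraints generate 3-diffeomorphisms and the conformal transformations (9), (10). In the gauge $y=y_0(X)$, its trajectories are exactly the nearby solutions of the ADM equations that satisfy (7). The given spacetime, and every spacetime sufficiently close to it near the slice, contains an $m$-parameter family of slices described by this system.*

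For $F=0$ we call this theory $\mathrm{SD}_m$. Its defining conditions (7) and (11) depend only on $m$ and $\Lambda$.

For $m=1$ and $F=0$, a kernel element of $\mathcal L$ satisfies $(\Delta_g-|K|^2+\Lambda)\delta\phi=\text{const}$ and $\int\delta\phi\,\mu=0$. If $\Lambda\le0$, multiplying by $\delta\phi$ and integrating gives $\delta\phi=0$. All CMC data are then regular, and $\mathrm{SD}_1$ reproduces the duality of [1].

### 4.2 Reach Every Spacetime

#### 4.2.1 Impose the Gauge Condition

CMC slices may fail to exist, but slices satisfying (7) for some $m$ always do. The following is proved in Appendix A.3.

**Lemma 2.** *Every spacetime is covered by a smooth foliation $\{\Sigma_t\}_{t\in\mathbb R}$ by slices, none conformally flat, with the following property. For some continuous function $b(t)$, the function $T$ on $\Sigma_t$ is a linear combination of eigenfunctions of that slice's $-\tilde\Delta$ with eigenvalues at most $b(t)$.*

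#### 4.2.2 Establish Regularity

Set $F=0$. Fix a slice with $T\in E_{m_0}(\gamma_0)$, where $m_0$ is a gap index, and let $m\ge m_0$ be another gap index. We first show that the operator $L$ in (12) can be taken independent of $m$.

A variation $w\perp E_m(\gamma_0)$ has $\delta\mu=w\tilde\mu_0$ and $\delta T=0$. By (9), for every variation $\dot\gamma$ of the conformal class,
$$\int\delta Z\cdot\dot\gamma=\int w\,(\dot P_mT)\,\tilde\mu_0 .$$
Differentiating $P_mP_{m_0}=P_{m_0}$ and applying the result to $T$ gives
$$\dot P_mT=(1-P_m)\dot P_{m_0}T .$$
Since $w\perp E_m$, we may replace $\dot P_m$ by $\dot P_{m_0}$ in the integral. So $\delta Z$ is obtained from $w$ by one operator of order zero, the same for all $m$. The same then holds for $L$.

Suppose now that $\mathcal L(w,c)=0$. Then $Lw\in E_m$, and Gårding's inequality in $L^2(\tilde\mu_0)$ gives
$$0=\langle w,Lw\rangle\ge c_1\|\tilde\nabla w\|^2-c_2\|w\|^2\ge(c_1\lambda_{m+1}-c_2)\|w\|^2 ,$$
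where $c_1>0$ and $c_2$ are independent of $m$. Once $\lambda_{m+1}>c_2/c_1$, we get $w=0$ and then $c=0$. The slice is therefore regular at every sufficiently large gap index.

Apply this to a leaf $\Sigma_{t_0}$ of Lemma 2, taking also $\lambda_{m+1}>b(t_0)$. This inequality, the gap and regularity all persist for $t$ near $t_0$. We arrive at our first main result.

**Proposition 2.** *Every spacetime, for any $\Lambda$, is covered by a smooth foliation $\{\Sigma_t\}_{t\in\mathbb R}$ by slices with the following property. For each $t_0$ and infinitely many $m$, the foliation is, near $t_0$, a gauge fixed trajectory of $\mathrm{SD}_m$ through regular data. A compact time interval is covered by finitely many such trajectories, and on overlaps they give the same ADM data.*

In particular, this applies to the spacetimes of [6, 7].

### 4.3 Recover a Single Hamiltonian

We now take $m=1$ and use the counterterm instead.

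#### 4.3.1 Select the Slice

Call a slice *rigid* if the only infinitesimal deformation $(N,\xi)$ with $\delta g=0$ and $\delta T$ spatially constant is $(0,0)$. The next two lemmas are proved in Appendices A.4–A.6.

**Lemma 3.** *Suppose the spacetime has no nonzero Killing field. Through each point passes a rigid slice that is not conformally flat and has no conformal automorphism other than the identity. This slice admits a lapse $N_+>0$ for which $\delta_{N_+}\tilde g$ is not a Lie derivative of $\tilde g$.*

**Lemma 4.** *Let $g_0$ be a metric that is not conformally flat and has no conformal automorphism other than the identity. On an invariant neighbourhood of its class there is a vector space $\mathcal V$ of functionals (5), containing the constants, such that at $g_0$:*

1. *the functions $\delta\Phi/\delta\mu$, for $\Phi\in\mathcal V$, exhaust $C^\infty(\Sigma)$;*
2. *if $\delta\tilde g$ is not a Lie derivative, then $\delta I\neq0$ for some $I\in\mathcal V$ depending only on $\gamma$;*
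3. *if $\delta g$ is not a Lie derivative, then $\delta\Phi\ne0$ for some $\Phi\in\mathcal V$.*

#### 4.3.2 Construct the Counterterm

Fix a slice as in Lemma 3. We build $F$ in three steps.

*First, impose the gauge.* Choose $F\in\mathcal V$ with $\delta F/\delta\mu=T$ at $g_0$. Then $\bar T=0$ on the slice. Every term added below vanishes to second order at $g_0$, so this remains true. Define
$$\mathcal J:C^\infty(\Sigma)\to C^\infty(\Sigma)/\mathbb R,\qquad \mathcal JN=\delta_N\bar T\ \text{ modulo constants}.$$
Its kernel is the space of gauge preserving lapses. By (4) and mildness, $\delta_N\bar T$ equals $-\frac43\Delta_gN$ plus terms of order zero. So $\mathcal J$ has index one, for every counterterm that we consider.

*Second, make $N_+$ gauge preserving.* Choose $I_+(\gamma)\in\mathcal V$ with $\delta_{N_+}I_+=1$. Choose $\Phi_+\in\mathcal V$ such that $\delta\Phi_+/\delta\mu$ represents $\mathcal JN_+$. Subtract constants so that both vanish at $g_0$. Adding $\Phi_+I_+$ to $F$ replaces $\mathcal JN$ by
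$$\mathcal JN-(\mathcal JN_+)\,\delta_NI_+ .$$
The new operator annihilates $N_+$.

*Third, remove the other gauge preserving lapses.* Suppose $\dim\ker\mathcal J\ge2$, so that $\mathcal J$ is not onto. Choose $N_1\neq0$ in the kernel with $\delta_{N_1}I_+=0$.

The variation $\delta_{N_1}g$ is not a Lie derivative. Otherwise a shift would make $\delta g=0$. Then $\delta T=\delta\bar T$ would be constant, contradicting rigidity.

By Lemma 4, each of the conditions
$$\delta_{N_1}\Phi=0,\qquad \delta\Phi/\delta\mu\in\mathrm{im}\,\mathcal J$$
defines a proper subspace of $\mathcal V$. Choose $\Phi$ outside both. Subtract a multiple of $I_+$ and a constant so that $\delta_{N_+}\Phi=0$ and $\Phi[g_0]=0$. This changes neither $\delta_{N_1}\Phi$ nor $\delta\Phi/\delta\mu$. Adding $\frac12\Phi^2$ to $F$ replaces $\mathcal JN$ by
$$\mathcal JN-\frac{\delta\Phi}{\delta\mu}\,\delta_N\Phi .$$
Because $\delta\Phi/\delta\mu\notin\mathrm{im}\,\mathcal J$, the new kernel is $\{N\in\ker\mathcal J:\delta_N\Phi=0\}$. It has one dimension less and still contains $N_+$.

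After finitely many repetitions, $\ker\mathcal J=\mathbb RN_+$. Since $\int N_+\mu>0$, the cokernel of $\mathcal L$ is trivial and the slice is regular. The one-parameter family of Proposition 1 has positive lapse near the slice, so it is a foliation. This proves our second main result.

**Proposition 3.** *Let a spacetime, with any $\Lambda$, have no nonzero Killing field, and let $o$ be any of its points. There are a slice through $o$ and a counterterm $F$ for which the dual theory, in the variables $(g,\bar\pi)$, has total Hamiltonian*
$$H_{\rm dual}=\mathcal N\,h+\int\rho\,\big(\mathrm{tr}\,\bar\pi-\langle\mathrm{tr}\,\bar\pi\rangle\,\mu\big)+\int\bar\pi\cdot\mathcal L_\xi g,\qquad \langle\mathrm{tr}\,\bar\pi\rangle=\frac{\int\mathrm{tr}\,\bar\pi}{\int\mu}.$$
*It has one global constraint $h$, and it is invariant under 3-diffeomorphisms and all volume preserving conformal transformations. One of its gauge fixed trajectories foliates a neighbourhood of the slice. The same theory describes in this way every spacetime sufficiently close to the given one near the slice.*

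#### 4.3.3 Example: de Sitter Space

Isometries of spacetime preserve condition (7). The normal component of a Killing field is therefore a gauge preserving lapse. On a regular slice, these lapses form a space of dimension $m$.

De Sitter space has ten independent Killing fields. Those tangent to a given slice restrict injectively to Killing fields of $g$, so they span at most six dimensions. Every regular slice of de Sitter space therefore has $m\ge4$, whatever the counterterm. So Proposition 3 fails without a hypothesis on Killing fields, and Proposition 2 must allow $m>1$.

## 5 Conclusions and Outlook

We have shown that general relativity has a conformally invariant dual around every globally hyperbolic, spatially compact vacuum solution. No condition on the mean curvature, the Yamabe type or the cosmological constant is required. We close with remarks on the scope of the result.

1. **Degrees of freedom.** Spacetimes without Killing fields are the ones at which the constraint equations are nondegenerate [19]. Near each of them, Proposition 3 describes gravity by a conformal class, a transverse traceless momentum, and one global canonical pair subject to one constraint. York's identification of the degrees of freedom thus survives without CMC slices.

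2. **Locality in phase space.** As in [12], the Hamiltonians are a branch of solutions of (11) near regular data. We do not claim a single valued Hamiltonian on all of phase space. For $\Lambda>0$, even the CMC Lichnerowicz equation is known to bifurcate [20].

3. **What depends on the spacetime.** In Proposition 2 the equations are universal, but the level may have to grow without bound toward the ends of the spacetime. In Proposition 3 the symmetry is that of shape dynamics, but $F$ is chosen for an open set of spacetimes and the foliation is local in time. We do not know whether one counterterm can serve for an entire maximal development.

## Appendix A: Geometry of the Slices

Every hypersurface constructed below is a spacelike graph over a slice. Such a graph separates the spacetime, and future directed timelike curves cross it in one direction only. It is therefore again a slice. The letter $s$ denotes an integer at least $6$.

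### A.1 Dependence of the Harmonics on the Metric

At $g=\tilde g$, the linearization of (6) is $-8\tilde\Delta+4+8|C|^2$, which is invertible. If $g\in H^s$, then $R\in H^{s-2}$ and $|C|^2\in H^{s-3}$. By the implicit function theorem and elliptic regularity, $g\mapsto\tilde g$ is smooth from $H^s$ to $H^{s-1}$. At smooth $g$, its derivative is pseudodifferential of order $3-2=1$.

It follows that $Q=1-\tilde\Delta:H^s\to H^{s-2}$ depends smoothly on $g$. For integers $0\le j\le s$, the norm $\|Q^{j/2}f\|_{L^2(\tilde\mu)}$ is equivalent to the $H^j$ norm, locally uniformly in $g$.

At a gap index, $P_m$ is a contour integral of the resolvent of $Q$. It is therefore smooth in $g$ as an operator on $H^s$, and
$$\delta P_m\,f=\frac1{2\pi i}\oint(\zeta-Q)^{-1}\,\delta Q\,(\zeta-Q)^{-1}f\,d\zeta .$$
For smooth $g$ and $f$, the expression $\delta Q\,(\zeta-Q)^{-1}f$ is of first order in $\delta\tilde g$. So $\delta g\mapsto\delta P_mf$ has order $1+1-2=0$. This operator and its transpose are built from differential operators and inverses of elliptic operators, all depending smoothly on $g$ in a high enough Sobolev norm. Thus $P_mf$ is mild.

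### A.2 Bumps

Write the spacetime metric near a slice as $-\alpha^2dt^2+g_t$. Choose coordinates that are orthonormal at a point $x_0$ of the slice. Take $U\in C_c^\infty(\mathbb R^3)$ with $U(0)=0$ and $dU(0)=0$. A *bump* is the graph of
$$u_r(x)=r^{3/2}U(v),\qquad v=(x-x_0)/r .$$
Here $\partial u_r=O(r^{1/2})$ and $\partial^2u_r=O(r^{-1/2})$, so the embeddings converge in $C^1$ as $r\to0$. The induced metric is $g_{t+u_r}-\alpha^2du_r\otimes du_r$. It converges uniformly, its first derivatives stay bounded, and it is unchanged outside a ball of radius $O(r)$. At the centre,
$$K(x_0)=\alpha_0\,r^{-1/2}\,\mathrm{Hess}\,U(0)+O(1), \tag{13}$$
where $\alpha_0$ is the value of $\alpha$ there.

In the coordinates $v$, the induced metric divided by $r^2$ equals
$$\delta+r\,\ell(v)-r\alpha_0^2\,dU\otimes dU+O(r^{3/2})$$
in $C^3$, with $\ell$ linear in $v$. The linearized Cotton tensor involves three derivatives, so $\ell$ does not contribute at order $r$.

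Take $U=\frac12v_1^2+\frac16v_2^3$ near the origin. There, $\delta-a\,dU\otimes dU$ is the product of a line and a surface of Gauss curvature $-av_2+O(a^2)$. Its Schouten tensor $\mathsf P$ satisfies
$$\nabla_2\mathsf P_{33}-\nabla_3\mathsf P_{23}=a/2+O(a^2).$$
Hence for small $r$ this bump has $C(x_0)\ne0$. By (13) it also has $\sigma(x_0)\neq0$. We call it a *Cotton bump*.

### A.3 Proof of Lemma 2

We use the following fact twice. For any positive continuous function $d$ on $\mathbb R$, there is a smooth positive function $f$ with $f+|f'|<d$. It is obtained by summing a locally finite partition of unity with small enough positive coefficients.

**1. Remove conformally flat leaves.** By Bernal and Sánchez [21], the spacetime is isometric to $\mathbb R\times\Sigma$ with metric $-\alpha^2dt^2+g_t$, and the level sets of $t$ are slices. Place a Cotton bump of radius $r(t)$ on each, using orthonormal coordinates at $x_0$ that depend smoothly on $t$.

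The estimates of A.2 are locally uniform in $t$, and $\partial_tu=O(r^{1/2}|r'|+r^{3/2})$. Choose $r(t)$ so that every bumped leaf is spacelike with $C\not\equiv0$, and so that $|u|<1$ and $|\partial_tu|<\frac12$. The bumped leaves then foliate the whole spacetime. Relabel them as the level sets of $t$.

**2. Set up the equation.** Let $g_t(u)\in H^s$ and $T_t(u)\in H^{s-1}$ be the data on the graph $x\mapsto(t+u(x),x)$. They depend smoothly on $t$ and on small $u\in H^{s+1}$. By (4) and Gårding's inequality, there is a smooth function $\kappa(t)$ such that
$$G(t,u)=T_t(u)+\kappa(t)u-T_t(0)$$
has invertible derivative in $u$ at $u=0$. Note that $G(t,0)=0$.

Choose $\chi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$. Put $J_\varepsilon=\chi(\varepsilon^2Q)$, where $Q$ is computed from $g_t(u)$. We shall solve
$$T_t(u)=J_\varepsilon\big(T_t(0)-\kappa u\big). \tag{14}$$
A solution has $T$ in the span of the eigenfunctions with eigenvalue at most $2/\varepsilon^2$. Equation (14) is equivalent to
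$$G=\mathcal E,\qquad \mathcal E(t,u,\varepsilon)=(J_\varepsilon-1)\big(T_t(0)-\kappa u\big).$$

**3. Estimate the error.** We claim that, as operators from $H^s$ to $H^{s-1}$ and locally uniformly in $g$,
$$\|J_\varepsilon-1\|\le c\,\varepsilon,\qquad \|\partial_\varepsilon J_\varepsilon\|\le c,\qquad \|\delta J_\varepsilon\|\le c\,\varepsilon\,\|\delta g\|_{H^s}. \tag{15}$$
The first two bounds follow from the spectral theorem and the norm equivalences of A.1.

For the third we use the Helffer–Sjöstrand formula [22]:
$$J_\varepsilon=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\chi(\zeta)\,(\varepsilon^2Q-\zeta)^{-1}d^2\zeta .$$
Here $\tilde\chi$ is a compactly supported extension of $\chi$ with $\bar\partial\tilde\chi=O(|\mathrm{Im}\,\zeta|^j)$ for every $j$. The variation of the resolvent is
$$-\varepsilon^2(\varepsilon^2Q-\zeta)^{-1}\;\delta Q\;(\varepsilon^2Q-\zeta)^{-1}.$$
The right factor has norm at most $c/|\mathrm{Im}\,\zeta|$ on $H^s$. The middle factor maps $H^s$ to $H^{s-2}$ with norm at most $c\|\delta g\|_{H^s}$. The left factor maps $H^{s-2}$ to $H^{s-1}$ with norm at most
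$$c\,\sup_{\lambda\ge0}\frac{\varepsilon^2\lambda^{1/2}}{|\varepsilon^2\lambda-\zeta|}\le\frac{c'\varepsilon}{|\mathrm{Im}\,\zeta|}$$
for bounded $\zeta$. Integrating proves (15). Higher derivatives cost only further powers of $|\mathrm{Im}\,\zeta|^{-1}$. So for $\varepsilon>0$, the operator $J_\varepsilon$ on $H^s$ is smooth in $(g,\varepsilon)$.

**4. Solve.** Let $t$ range over a compact interval and $u$ over a small ball. By (15), $\mathcal E$ and its first derivatives in $(t,u)$ are $O(\varepsilon)$, and $\partial_\varepsilon\mathcal E=O(1)$. For small $\varepsilon$, the contraction principle gives a unique small solution $u(t,\varepsilon)$. Since $\partial_tG=O(\|u\|)$, it satisfies
$$u=O(\varepsilon),\qquad\partial_tu=O(\varepsilon),\qquad\partial_\varepsilon u=O(1)$$
in $H^{s+1}$. By uniqueness, the solutions on overlapping intervals agree for small $\varepsilon$.

Now choose $\varepsilon(t)$ with $\varepsilon+|\varepsilon'|$ small enough that $u(t,\varepsilon(t))$ is defined for all $t$, with $|u|<1$ and $|du/dt|<\frac12$. We also require its graphs to be spacelike with $C\not\equiv0$. These graphs foliate the spacetime, and we take $b(t)=2/\varepsilon(t)^2$.

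**5. Check smoothness.** If $u\in H^{s+1}$, the right side of (14) lies in $H^s$. Elliptic regularity for the mean curvature equation gives $u\in H^{s+2}$. By induction, each leaf is smooth.

At any higher Sobolev level, the linearization of (14) is elliptic plus compact. It is injective, because it is injective on $H^{s+1}$, and so it is invertible. The implicit function theorem and uniqueness make $u$ smooth in $t$ at every level. The foliation is therefore smooth. $\square$

### A.4 Proof of Lemma 3: Rigidity

Let $\mathcal K$ be the space of deformation fields $Y=Nn+\xi$ along a slice for which $\delta g=0$ and $\delta T$ is constant. Put $k=\delta K$, so that $\mathrm{tr}\,k$ is constant.

**1. Derive a first order system.** The computation is a variant of Killing transport [23]. Let $\nabla$ and $\mathrm{Rm}$ be the spacetime connection and curvature, and let $e_a$ be the coordinate tangent vectors of the slice.

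The condition $\delta g=0$ says that $\nabla_aY=\Omega e_a$ for a unique skew endomorphism $\Omega$ of the spacetime tangent space. The normal varies by $\Omega n$. Put $B_a=\nabla_a\Omega+\mathrm{Rm}(Y,e_a)$, which is also skew. Varying $K_{ab}=\langle\nabla_an,e_b\rangle$ gives $k_{ab}=\langle B_an,e_b\rangle$.

The first Bianchi identity gives $B_ae_b=B_be_a$. So $\langle B_ae_b,e_c\rangle$ is symmetric in $a,b$ and skew in $b,c$, and hence vanishes. Thus
$$B_an=k_a{}^be_b,\qquad B_ae_b=k_{ab}\,n .$$
Varying the Codazzi equation at fixed $g$, with $D$ the connection of $g$, completes the system:
$$\nabla_aY=\Omega e_a,\quad \nabla_a\Omega=B_a-\mathrm{Rm}(Y,e_a),\quad D_{[a}k_{b]c}=\ell_1(Y,\Omega),\quad d\,\mathrm{tr}\,k=0. \tag{16}$$
Varying the Gauss equation gives
$$K\wedge k=\ell_2(Y,\Omega), \tag{17}$$
where $\wedge$ is the Kulkarni–Nomizu product. The expressions $\ell_1$ and $\ell_2$ are linear. Their coefficients involve $\mathrm{Rm}$, $\nabla\mathrm{Rm}$, $e_a$ and $n$, but not $K$. Conversely, a solution of (16), with $\Omega$ skew and $B_a$ given in terms of a symmetric $k$ as above, defines an element of $\mathcal K$ with $\delta K=k$.

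The system (16) has injective symbol. Indeed, for a covector $\omega\ne0$, the equation $\omega_{[a}k_{b]c}=0$ makes $k$ a multiple of $\omega\otimes\omega$, and the trace condition then gives $k=0$. The elliptic estimate and interpolation yield
$$\|(Y,\Omega,k)\|_{W^{1,4}}\le c\,\|(Y,\Omega,k)\|_{L^2}. \tag{18}$$
In particular, $\mathcal K$ has finite dimension.

**2. Add a bump.** Let $\mathcal K_r$ be the corresponding space for a bumped slice, with all fields written in Gaussian coordinates of the original slice. By A.2, the principal coefficients of (16) converge uniformly as $r\to0$. The other coefficients stay bounded and converge almost everywhere. So (18) holds uniformly for small $r$.

A normalized sequence in $\mathcal K_r$, with $r\to0$, therefore has a subsequence that converges uniformly, and weakly in $W^{1,4}$. The limit solves (16) on the original slice and is smooth by ellipticity. Orthonormal families converge to orthonormal families. Hence $\dim\mathcal K_r\le\dim\mathcal K$ for small $r$. The same argument shows that rigidity is open in the $C^\infty$ topology.

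Now choose $\mathrm{Hess}\,U(0)=\delta$. In three dimensions, the map $k\mapsto\delta\wedge k$ is injective. So (13) and (17) give $k(x_0)=O(r^{1/2})$ for normalized elements of $\mathcal K_r$. Every limit has $k(x_0)=0$, and for small $r$,
$$\dim\mathcal K_r\le\dim\{Y\in\mathcal K:k(x_0)=0\}. \tag{19}$$

**3. Iterate.** Start with any slice through the given point $o$, and suppose $0\ne Y\in\mathcal K$. A deformation with $\delta g=\delta K=0$ extends to a Killing field of the spacetime ([19]; see [6] for the statement with $\Lambda$). Hence $k\not\equiv0$.

Choose $x_0\ne o$ with $k(x_0)\neq0$. By (19), a small bump at $x_0$ lowers $\dim\mathcal K$. Finitely many bumps give a rigid slice through $o$. A final small Cotton bump away from $o$ preserves rigidity and ensures $C\not\equiv0$ and $\sigma\not\equiv0$.

### A.5 Proof of Lemma 3: Absence of Automorphisms

The conformal group of a slice with $C\not\equiv0$ is the compact Lie group $\mathcal G=\mathrm{Isom}(\tilde g)$. Consider the rigid slices through $o$ with $C\not\equiv0$ and $\sigma\not\equiv0$. They form a nonempty open subset of the slices through $o$. Choose one that minimizes first the dimension of $\mathcal G$, and then its number of components.

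We use Ebin's slice theorem [24] in the following form. Near $\tilde g$, a smooth curve of metrics through $\tilde g$ can be carried, by a curve of diffeomorphisms starting at the identity, into a submanifold whose metrics all have isometry group contained in $\mathcal G$.

Apply this to a deformation of the slice by a lapse $N$ that vanishes near $o$. By minimality, the resulting metrics have isometry group exactly $\mathcal G$. So $\delta_N\tilde g$ is $\mathcal G$-invariant up to a Lie derivative.

Let $\Pi$ be York's projector onto the transverse traceless tensors of $\tilde g$ [25]. It commutes with $\mathcal G$, and it annihilates Lie derivatives and pure traces. Therefore
$$\Pi(\delta_N\tilde g)=2\,\Pi(\psi^4N\sigma)$$
is $\mathcal G$-invariant.

The operator $\Pi$ is pseudodifferential of order zero. Its principal symbol $\Pi_\omega$ takes the trace free part of the restriction to the plane $\ker\omega$. If $\sigma(x_1)\ne0$, then $\Pi_\omega\sigma(x_1)\ne0$ for a plane spanned by two eigenvectors of $\sigma(x_1)$ with different eigenvalues.

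By linearity we may use complex lapses. Take $\psi^4N=\beta(x)e^{i\lambda\omega\cdot x}$, where $\beta$ is supported in a small ball and $\beta(x_1)=1$. As $\lambda\to\infty$, the norm of $\Pi(\psi^4N\sigma)$ tends to $|\Pi_\omega\sigma(x_1)|\neq0$ at $x_1$. By pseudolocality, it tends to zero at every point outside the support of $\beta$.

Suppose $f\in\mathcal G$ is not the identity. Its fixed set is nowhere dense, so there is $x_1\ne o$ with $\sigma(x_1)\neq0$ and $f(x_1)\neq x_1$. Choose the ball to miss $o$ and $f(x_1)$. The two limits above then contradict invariance under $f$. So $\mathcal G$ is trivial.

The same computation shows that the linear map $N\mapsto\Pi(\delta_N\tilde g)$ is nonzero. Positive functions span $C^\infty(\Sigma)$, so it is nonzero on some $N_+>0$. For this lapse, $\delta_{N_+}\tilde g$ is not a Lie derivative. $\square$

### A.6 Proof of Lemma 4

**1. Embed by eigenfunctions.** Finite sums of eigenfunctions are dense in $C^\infty(\Sigma)$, and embeddings form an open set. So for a large gap index $l$, an orthonormal basis of $E_l(\gamma_0)$ defines an embedding $\Psi:\Sigma\to\mathbb R^l$. The basis is determined up to $O(l)$.

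**2. Fix the basis covariantly.** Consider the moments
$$\int\Psi^{\otimes j}\,\tilde\mu,\qquad\int\Psi^{\otimes j}\otimes\tilde g^{-1}(d\Psi,d\Psi)\,\tilde\mu,\qquad j\ge0 .$$
Suppose $O\in O(l)$ fixes them all. Polynomials are dense, so the first family shows that $O$ preserves the measure $\Psi_*\tilde\mu$ and its support. Hence $O\Psi=\Psi\circ f$ for a diffeomorphism $f$ preserving $\tilde\mu$. The components of $d\Psi$ span each cotangent space, so the second family shows that $f$ preserves $\tilde g$. Thus $f$ is the identity, and so is $O$.

A descending chain of closed subgroups of $O(l)$ stabilizes. Finitely many moments therefore form a vector $M_0$ with trivial stabilizer, in a finite dimensional orthogonal representation of $O(l)$.

Consider the classes $\gamma$ that have gap index $l$ and whose moment vector lies in a small tubular neighbourhood of the orbit of $M_0$. They form a diffeomorphism invariant open set. For each such $\gamma$, exactly one orthonormal basis $\Psi_\gamma$ has a moment vector whose nearest point on the orbit is $M_0$. The moments are diffeomorphism invariant, so $\Psi_\gamma$ is covariant.

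Locally, $\Psi_\gamma$ is obtained from functions $P_l(\gamma)\theta_A^0$ by a matrix that depends smoothly on finitely many integrals of the above type. By A.1, these integrals are smooth on $H^s$ and have smooth gradients at smooth metrics. Hence $\Psi_\gamma$ is mild.

**3. Define $\mathcal V$.** Let $\mathcal V$ be spanned by the constants and by the functionals
$$\int p(\Psi_\gamma)\,\mu,\qquad\int p(\Psi_\gamma)\,\tilde\mu,\qquad\int p(\Psi_\gamma)\,\tilde g^{-1}(d\Psi_\gamma^A,d\Psi_\gamma^B)\,\tilde\mu,$$
with $p\in C^\infty(\mathbb R^l)$. Since $\Psi$ is an embedding, $p\circ\Psi$ is an arbitrary smooth function. This proves statement 1.

Suppose a variation annihilates all functionals of the second and third kinds. Take $p$ vanishing on $\Psi(\Sigma)$ in the second kind. Then $dp$ is an arbitrary conormal field, so $\delta\Psi$ is tangent to $\Psi(\Sigma)$. By covariance, we can subtract a Lie derivative from $\delta g$ so that $\delta\Psi=0$.

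The second kind now gives $\delta\tilde\mu=0$, and the third gives $\delta\tilde g=0$. This proves statement 2. If the functionals of the first kind are annihilated too, then $\delta\mu=0$, and so $\delta g=0$. This proves statement 3. $\square$
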